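\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,float}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cores}{\mathrm{cor}}

\title{Classification of the finite groups which act without \\ obstruction on pointed modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the finite groups $G$, with or without time reversal, such that every action of $G$ on the fusion rules and twists of a pointed modular tensor category comes from an action on the category. Equivalently, these are the groups whose $H^3$ obstruction to symmetry fractionalization vanishes in every bosonic theory of abelian anyons. A group has this property if and only if a Sylow $2$-subgroup acts linearly on the $5$-sphere, freely away from a finite graph, so that the orientation is reversed precisely by the time-reversing elements. Without time reversal this means that the Sylow $2$-subgroup embeds in $U(2)$; with time reversal there are four explicit families. The smallest group without the property has order $4$ and is obstructed on three copies of the toric code. We also decide the question for the $17$ wallpaper groups.
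\end{abstract}

\section{Introduction}

Two obstructions stand between a group $G$ of symmetries of a modular tensor category and the category obtained by gauging $G$ \cite{ENO,CGPW,BBCW}. The first lies in $H^3(G,A)$, where $A$ is the group of invertible objects, and decides whether the individual symmetries assemble into an action of $G$. The second lies in $H^4(G,\mathbb{C}^\times)$ and decides whether the equivariantization has a minimal modular extension. The second is well known to occur for pointed categories. The first occurs for certain categories with noninvertible simple objects \cite{FV,BC}, but it has been expected to vanish for pointed ones, which are the theories of abelian anyons \cite[Section 5.3]{BCH}, \cite[Section 1]{LT}. It does vanish when $|A|$ or $|G|$ is odd \cite[Section 5.1]{CGPW}, \cite[Section 2.4]{LT}. In applications some elements of $G$ reverse time and act by antilinear functors. Y.\ Lee and Y.\ Tachikawa, citing an anomaly inflow argument of \cite{BCH} for linear symmetries, conjectured vanishing for the group of order $2$ generated by time reversal, and I.\ Orii proved this in \cite{Orii}.

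We decide the question for every finite group. Let $w:G\to\F_2$ be the homomorphism recording which elements reverse time, and call $(G,w)$ \emph{unobstructed} if the first obstruction vanishes for all pointed modular tensor categories and all actions of $G$ on their simple objects. Let $P$ be a Sylow $2$-subgroup of $G$ and $P_0:=P\cap\ker(w)$. Theorem \ref{main} states that $(G,w)$ is unobstructed if and only if $(P,w)$ appears in Figure \ref{fig:list}. Orii's theorem is the smallest case of the second row. The expectation of general vanishing is thus correct for an infinite collection of groups, and false for all others.

\begin{figure}[H]
\centering
\begin{tabular}{|c|l|l|}
\hline & $P$ & $P_0$ \\\hline\hline
1 & any finite $2$-subgroup of $U(2)$ & $P$ \\\hline
2 & cyclic or generalized quaternion & any subgroup of index $2$ \\
3 & semidihedral & dihedral \\
4 & $\Z/2^k\times\Z/2$, $k\geq2$ & $\Z/2^{k-1}\times\Z/2$ \\
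5 & nonabelian with cyclic center & abelian of rank $2$, containing every involution \\\hline
\end{tabular}
\caption{Sylow $2$-subgroups of the unobstructed finite groups; $[P:P_0]=2$ in rows 2--5}
\label{fig:list}
\end{figure}

The plan for excluding all other groups resembles A.\ Schopieray's treatment of the second obstruction for Tambara--Yamagami categories \cite[Section 4.1]{Sch}. He supposes that the desired extension exists and uses the orthogonality relations to force the value of one of its invariants. He then passes to a twisted double and finds that the cohomology of the resulting $2$-group cannot supply that value. We work one degree lower. Passing to doubles lets us use degenerate braidings, and Tate duality forces an invariant. The forced invariant is a class in $H^6(G,\Z^w)$, whose restriction to each Klein four-subgroup is determined with the help of the quadratic refinements of an alternating form. Few $2$-groups carry such a class. The converse is geometric: the obstruction is invisible on $5$-manifolds, and for the groups in Figure \ref{fig:list} a $5$-manifold detects all cohomology of degree $3$.

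Section \ref{pre} defines the obstruction and collects the cohomological tools. Section \ref{klein} treats the Klein four-group in detail and contains an explicit obstructed example with $64$ simple objects. Section \ref{general} constructs the forced class, derives its consequences for $2$-groups, and proves the vanishing criterion. These results are combined in Section \ref{class}, and Section \ref{wall} applies them to wallpaper groups.

\section{Preliminaries}\label{pre}

\subsection{Pointed categories and the obstruction}\label{obs}

Pointed braided fusion categories $\mathcal{C}(A,q)$ are classified by finite abelian groups $A$ with a quadratic form $q:A\to\Q/\Z$ \cite{JS}. Such a category is modular when the polarization $q(m+m')-q(m)-q(m')$ is nondegenerate, in which case we call $q$ nondegenerate.

A \emph{graded group} is a discrete group $G$ with a homomorphism $w:G\to\F_2$. Subgroups inherit the grading. If $M$ is a $G$-module, then $M^w$ denotes $M$ with the action of $g$ multiplied by $(-1)^{w(g)}$. Put $\T:=(\Q/\Z)^w$ and $M^\vee:=\mathrm{Hom}(M,\T)$, and identify $\F_2$ with $\frac12\Z/\Z\subset\T$. The group $G$ acts on functions $f:M^n\to\T$ by $gf:=(-1)^{w(g)}f\circ g^{-1}$. Thus $q$ is invariant when $q(gm)=(-1)^{w(g)}q(m)$ for all $g$ and $m$. The letters $A,L,M,U$ always denote modules which are finitely generated as abelian groups, and $\delta$ is the coboundary on cochains of $G$.

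Eilenberg and Mac Lane \cite{EM} constructed a complex $(C^\bullet(M),\partial)$ which is quasi-isomorphic, naturally in $M$, to the reduced cochain complex of $K(M,2)$ with coefficients in $\T$. It begins in degree $2$. Its terms $C^2$, $C^3$ and $C^4$ consist of normalized functions $\eta:M\to\T$, functions $J:M^2\to\T$, and pairs $(\alpha:M^3\to\T,\ c:M^2\to\T)$, respectively. Up to sign conventions,
\begin{equation}
\partial\eta(m,m')=\eta(m+m')-\eta(m)-\eta(m'),\qquad \partial J=(dJ,\ J-J^t),
\end{equation}
where $d$ is the coboundary of the group $M$ and $J^t$ is the transpose of $J$. The cohomology is $M^\vee$ in degree $2$ and zero in degree $3$. In degree $4$ it is identified with the group of quadratic forms by $(\alpha,c)\mapsto c(m,m)$. If $\beta$ is bilinear, then $(0,\beta)$ is a cocycle.

Given an invariant quadratic form $q$, choose a cocycle $\Omega\in C^4(M)$ representing it. There are then cochains $J\in C^1(G,C^3(M))$ and $\eta\in C^2(G,C^2(M))$ with
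\begin{equation}\label{zigzag}
\delta\Omega=\partial J,\qquad\delta J=\partial\eta,\qquad\text{and we set}\qquad o(M,q):=[\delta\eta]\in H^3(G,M^\vee).
\end{equation}
This class is independent of the choices. It is compatible with homomorphisms of graded groups, and $o(M',q\circ f)=f^\ast o(M,q)$ for every $G$-map $f:M'\to M$.

When $M=A$ is finite, the exponential of $\Omega$ gives the associator and braiding of $\mathcal{C}(A,q)$. Then $J_g$ is the tensor structure of a braided autoequivalence $F_g$, which is antilinear if $w(g)=1$, and $\eta_{g,h}$ is a monoidal isomorphism between $F_gF_h$ and $F_{gh}$. So $o(A,q)$ is the first obstruction of the introduction. It vanishes if and only if the action of $G$ on $A$ lifts to $\mathcal{C}(A,q)$; see \cite[Section 5.1]{CGPW}, \cite{BBCW} and \cite[Section 2.4]{LT}.

\begin{definition}
A graded group $G$ is \emph{unobstructed} if $o(A,q)=0$ for every finite $G$-module $A$ and every invariant nondegenerate quadratic form $q$ on $A$. Otherwise it is \emph{obstructed}.
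\end{definition}

\subsection{Doubles and subgroups}

\begin{lemma}\label{formal}
Let $G$ be a graded group and $H\subset G$ a subgroup.
\begin{itemize}
\item[\textnormal{(a)}] If $G$ is unobstructed, then $o(M,q)=0$ for every $M$ and every invariant quadratic form $q$.
\item[\textnormal{(b)}] If $H$ is unobstructed and has finite odd index, then $G$ is unobstructed.
\item[\textnormal{(c)}] If $G$ is unobstructed and $H$ injects into a finite quotient $\bar G$ of $G$ through which $w$ factors, then $H$ is unobstructed.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The values of $q$ are killed by some positive integer $N$, so $q$ factors through the finite module $\bar M:=M/NM$. Pass to the double $A:=\bar M\oplus\bar M^\vee$ with the form $(m,\chi)\mapsto q(m)+\chi(m)$. This form is invariant and nondegenerate, and $o(M,q)$ is a pullback of its obstruction.

(b) By naturality we may treat the odd part and the $2$-part of $A$ separately. On the odd part $q(m)=\beta(m,m)$, where $\beta$ is the unique bilinear form whose double is the polarization. As $\beta$ is invariant, the obstruction is zero. For the $2$-part, restriction of cohomology to $H$ is injective.

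(c) Given $(A,q)$ over $H$, equip the induced module $\bigoplus_{g\in\bar G/H}g\otimes A$ with the invariant form $\sum g\otimes m_g\mapsto\sum(-1)^{w(g)}q(m_g)$. Its obstruction over $G$ is zero. Restricting to $H$ and pulling back to $1\otimes A$ gives $o(A,q)=0$.
\end{proof}

\subsection{Alternating forms and extraspecial $2$-groups}

Let $\Alt(M)\subset\Bil(M)$ be the modules of alternating and of all bilinear forms $M\times M\to\T$. Let $\mathrm{Pol}(M)$ consist of those $\eta\in C^2(M)$ for which $\partial\eta$ is bilinear. The sequence
\begin{equation}
0\longrightarrow M^\vee\longrightarrow\mathrm{Pol}(M)\xrightarrow{\ \partial\ }\Bil(M)\xrightarrow{\ J\mapsto J-J^t\ }\Alt(M)\longrightarrow0
\end{equation}
is exact. Indeed, exactness at $\Bil(M)$ follows from $H^3(C^\bullet(M))=0$. An alternating form is the image of its upper triangular part with respect to a decomposition of $M$ into cyclic groups. Let
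\begin{equation}
\nu:H^i(G,\Alt(M))\longrightarrow H^{i+2}(G,M^\vee)
\end{equation}
be the composite of the two connecting homomorphisms. It is natural in $M$ and commutes with restriction and corestriction. If $\beta$ is bilinear, then $q(m):=\beta(m,m)$ is invariant if and only if $\delta\beta$ takes values in $\Alt(M)$. In that case, taking $\Omega=(0,\beta)$ in (\ref{zigzag}) gives
\begin{equation}\label{onu}
o(M,q)=\nu[\delta\beta].
\end{equation}

Now let $U$ be an $\F_2G$-module and $\omega\in\Alt(U)$ an invariant form. A \emph{refinement} of $\omega$ is a quadratic form $Q:U\to\F_2$ with polarization $\omega$. The refinements form a torsor over $U^\vee$. Hence $\vartheta(\omega):=[\delta Q]\in H^1(G,U^\vee)$ is well defined, and it is zero if and only if some refinement is invariant.

\begin{note}
For nondegenerate $\omega$, the refinements are the squaring maps of the extraspecial $2$-groups with commutator form $\omega$. Together with a sign, they also parametrize the braidings of the Tambara--Yamagami categories with bicharacter $(-1)^\omega$ \cite[Section 2.5]{Sch}.
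\end{note}

\begin{lemma}\label{product}
Assume $w=0$. For $U$ and $\omega$ as above and $\xi\in H^1(G,\F_2)$,
\begin{equation}
\nu(\xi\omega)=\xi\,\nu(\omega)+\xi^2\,\vartheta(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\beta\in\Bil(U)$ with $\beta-\beta^t=\omega$, and $\eta\in C^1(G,\mathrm{Pol}(U))$ with $\partial\eta=\delta\beta$. Then $\nu(\omega)=[\delta\eta]$, and $Q(u):=\beta(u,u)$ is a refinement of $\omega$. Evaluating $\partial\eta=\delta\beta$ at $(u,u)$ gives $2\eta=\delta Q$.

Let $\tilde\xi:G\to\{0,1\}\subset\Z$ lift $\xi$, so that $\delta\tilde\xi=2\,\tilde\xi\cup\tilde\xi$. The cochain $\tilde\xi\cup\beta$ lifts $\xi\omega$. Since $2\beta=0$, its coboundary is $\tilde\xi\cup\delta\beta=\partial(\tilde\xi\cup\eta)$. Therefore $\nu(\xi\omega)$ is represented by $\delta(\tilde\xi\cup\eta)=\tilde\xi\cup\tilde\xi\cup2\eta-\tilde\xi\cup\delta\eta$.
\end{proof}

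\subsection{Tate cohomology and Wu classes}\label{tate}

Let $G$ be finite. We use the following facts from \cite[Chapter VI]{Brown}. First, $\hat H^{-1}(G,\Q/\Z)=\frac1{|G|}\Z/\Z$, and corestriction to this group from a subgroup is the inclusion. Second, for every $M$ the cup product
\begin{equation}\label{duality}
\hat H^i(G,\mathrm{Hom}(M,\Q/\Z))\times\hat H^{-1-i}(G,M)\longrightarrow\hat H^{-1}(G,\Q/\Z)
\end{equation}
is a perfect pairing of finite groups. If $\phi\in H^1(G,\Bil(M))$ and $v\in\hat H^{-4}(G,M^w)$, write $\phi(v,v)\in\hat H^{-7}(G,\T)$ for the evaluation of $\phi\cup v\cup v$. We use the same notation for $\phi\in H^1(G,\Alt(M))$.

\begin{definition}
A class $a\in H^6(G,\Z^w)$ is a \emph{Wu class} if
\begin{equation}\label{wu}
\nu(\phi)\cup v=a\cup\phi(v,v)\qquad\text{in }\hat H^{-1}(G,\Q/\Z)
\end{equation}
for all $M$, all $\phi\in H^1(G,\Alt(M))$, and all $v\in\hat H^{-4}(G,M^w)$.
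\end{definition}

We write $\bar a$ for the reduction of $a$ modulo $2$. The Bockstein of $0\to\F_2\to(\Z/4)^w\to\F_2\to0$ is $\Sq^1+w$, so every class $a$ with coefficients in $\Z^w$ satisfies
\begin{equation}\label{bock}
\Sq^1\bar a=w\bar a.
\end{equation}

\section{The Klein four-group}\label{klein}

A \emph{Klein group} is a group $K\cong(\Z/2)^2$. Its cohomology is $H^\ast(K,\F_2)=\F_2[x,y]$, and the class
\begin{equation}
d_K:=\bigl(xy(x+y)\bigr)^2=x^4y^2+x^2y^4
\end{equation}
does not depend on the basis $x,y$ of $H^1(K,\F_2)$. The two possible types of grading behave differently, and together they account for every constraint used in Section \ref{general}.

\subsection{Nontrivial grading}

\begin{proposition}\label{kleinT}
A Klein group with $w\neq0$ is obstructed.
\end{proposition}

\begin{proof}
Let $R:=\F_2[\varepsilon]/(\varepsilon^3)$. Write its elements as $r=r_0+r_1\varepsilon+r_2\varepsilon^2$ and put $\lambda(r):=r_2$. Identify $K$ with the additive group of elements $g=x(g)+y(g)\varepsilon$ in such a way that $w=y$. Let $K$ act on $A:=R\oplus R$ by $g(r,s):=(r,s+gr)$, and define
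\begin{equation}
\beta\bigl((r,s),(r',s')\bigr):=\lambda\bigl(ss'+(1+\varepsilon)rs'\bigr),\qquad q(m):=\beta(m,m).
\end{equation}
The polarization $\lambda((1+\varepsilon)(rs'+sr'))$ of $q$ is nondegenerate. Since $g^2+(1+\varepsilon)g=(x+y)(g)\,\varepsilon$ for $g\in K$, we have
\begin{equation}
g\beta-\beta=\lambda\bigl(g(rs'+sr')\bigr)+(x+y)(g)\,(r_0r_1'+r_1r_0')=J_g-J_g^t,
\end{equation}
where $J_g:=\lambda(grs')+(x+y)(g)\,r_0r_1'$. In particular $q$ is invariant. As $J_g$ is additive in $g$, we find $\delta J(g,h)=\lambda(ghrr')$, the product $gh$ being taken in $R$. Hence $\delta J=\partial\eta$ for
\begin{equation}
\eta:=\tfrac14(x\cup x)\,r_1+\tfrac14(y\cup y)\,r_0+\tfrac12(x\cup x)\,r_0r_2+\tfrac12(x\cup y+y\cup x)\,r_0r_1.
\end{equation}
In this formula $x$, $y$ and the $r_i$ are read as integers in $\{0,1\}$. Then $x\cup x$ and $y\cup y$ are integral cocycles, $x\cup y+y\cup x$ is a cocycle modulo $2$, and $K$ does not change the coordinate $r$. So only the sign in the action on $\T$ contributes to $\delta\eta$, and $\delta\eta=w\cup2\eta$. Regarding the $r_i$ and $s_i$ as a basis of $A^\vee$, we obtain
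\begin{equation}
o(A,q)=y\,(x^2r_1+y^2r_0).
\end{equation}

The $r_i$ span a trivial submodule of $A^\vee$ with trivial quotient. The connecting homomorphism sends $s_0$, $s_1$, $s_2$ to $xr_0$, $xr_1+yr_0$, $xr_2+yr_1$. If $o(A,q)$ were zero, there would be $f_0,f_1,f_2\in H^2(K,\F_2)$ with
\begin{equation}
xf_2=0,\qquad xf_1+yf_2=x^2y,\qquad xf_0+yf_1=y^3.
\end{equation}
The first two equations give $f_1=xy$. The third then says that $x$ divides $y^3$, a contradiction.
\end{proof}

\begin{note}
The form $q$ vanishes on $R\oplus0$, so $\mathcal{C}(A,q)\simeq\mathcal{Z}(\mathrm{Vec}_{(\Z/2)^3})$ is a product of three toric codes. The class $[2\eta]$ is the obstruction to lifting $K$ to automorphisms of the extraspecial group $2^{1+6}_+$. That such obstructions can be nonzero is due to R.\ Griess \cite{Griess}.
\end{note}

\subsection{Trivial grading}

\begin{proposition}\label{kleinwu}
If $K$ is a Klein group with $w=0$ and $a$ is a Wu class of $K$, then $\bar a=d_K$.
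\end{proposition}

\begin{proof}
We apply (\ref{wu}) to two $\F_2K$-modules. For these the right side depends only on $\bar a$.

First let $H\subset K$ have order $2$, so that $\hat H^\ast(H,\F_2)=\F_2[t^{\pm1}]$. Let $U:=\F_2[K/H]$ with its permutation basis $e_1,e_2$, and let $\omega$ be the nonzero alternating form on $U$. Choose $\xi\in H^1(K,\F_2)$ with $\xi|_H=t$. Put $\phi:=\xi\omega$ and $v:=\cores(t^{-4}e_1)$, so that $v|_H=t^{-4}(e_1+e_2)$. As $H$ acts trivially on $U$, both $\nu(\omega)$ and $\vartheta(\omega)$ vanish on $H$, and so does $\nu(\phi)$ by Lemma \ref{product}. By the projection formula, (\ref{wu}) now reads $0=\cores(\bar a|_H\,t^{-7})$. The class $\cores(t^{-1})$ maps to $\frac12\in\hat H^{-1}(K,\Q/\Z)$. Hence $\bar a|_H=0$.

Next we show that $\bar a\neq0$. Identify $K$ with $(\F_4,+)$, acting on $U:=\F_4^2$ by $g(r,s):=(r,s+gr)$. The alternating form $\omega:=\mathrm{Tr}(rs'+sr')$ is invariant. An invariant refinement $Q$ would satisfy $Q(r,1)=Q(r,0)$, and therefore $Q(0,1)=\mathrm{Tr}(r)$, for every $r\in\F_4^\times$. The trace is not constant on $\F_4^\times$, so $\vartheta(\omega)\neq0$.

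For nonzero $\xi\in H^1(K,\F_2)$, multiplication by $\xi$ is the connecting homomorphism of
\begin{equation}
0\to U^\vee\to\mathrm{Ind}_{\ker(\xi)}^KU^\vee\to U^\vee\to0.
\end{equation}
It is injective on $H^i(K,U^\vee)$ for $i\geq1$ because $U^\vee$ is free over $\F_2[\ker(\xi)]$. Suppose that $\nu(\xi\omega)=0$ for all three nonzero classes $\xi$. Then $\nu(\omega)=\xi\vartheta(\omega)$ for each of them by Lemma \ref{product}. Adding the equations for $x$ and $y$ gives $(x+y)\vartheta(\omega)=0$, whence $\vartheta(\omega)=0$, which is false. So $\nu(\xi\omega)\neq0$ for some $\xi$. By (\ref{duality}) the left side of (\ref{wu}) is nonzero for some $v$, and therefore $\bar a\neq0$.

Finally $\Sq^1\bar a=0$. Since $\Sq^1(x^iy^j)=(ix+jy)x^iy^j$, it follows that $\bar a$ is the square of a cubic form. This cubic is nonzero and is divisible by $x$, $y$ and $x+y$, so $\bar a=d_K$.
\end{proof}

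\section{General graded groups}\label{general}

\subsection{The forced class}

\begin{proposition}\label{forced}
If $G$ is finite and unobstructed, then there is $a\in H^6(G,\Z^w)$ whose restriction to every subgroup is a Wu class.
\end{proposition}

\begin{proof}
Let $F_\bullet$ be a complete resolution of $\Z$ by finitely generated free $\Z G$-modules. Define $L$ by the exact sequence
\begin{equation}
0\to\Z\to F_{-1}\to F_{-2}\to F_{-3}\to F_{-4}\to L^w\to0,
\end{equation}
which splits over $\Z$. For any subgroup $H$, the cocycles of degree $-4$ with values in $M^w$ are the $H$-maps $L^w\to M^w$. So if $v_0\in\hat H^{-4}(G,L^w)$ is the class of the identity, every element of $\hat H^{-4}(H,M^w)$ is the image of $v_0|_H$ under an $H$-map $L\to M$. By dimension shifting, cup product with $v_0$ is bijective for all coefficients. Thus
\begin{equation}\label{shift}
H^6(G,\Z^w)\longrightarrow\hat H^{-2}(G,(L\otimes L)^w),\qquad a\mapsto a\cup v_0\cup v_0,
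\end{equation}
is an isomorphism.

Consider the homomorphism $\ell:H^1(G,\Alt(L))\to\Q/\Z$ given by $\ell(\phi):=\nu(\phi)\cup v_0$. Suppose that $\phi$ maps to zero in $H^1(G,\Bil(L))$. Then $\phi=[\delta\beta]$ for a bilinear form $\beta$, and $\nu(\phi)=0$ by (\ref{onu}) and Lemma \ref{formal}(a). As $\Q/\Z$ is divisible, $\ell$ is therefore the pullback of a homomorphism $H^1(G,\Bil(L))\to\Q/\Z$. We have $\Bil(L)=\mathrm{Hom}((L\otimes L)^w,\Q/\Z)$, so (\ref{duality}) and (\ref{shift}) provide a class $a$ with
\begin{equation}\label{universal}
\nu(\phi)\cup v_0=a\cup\phi(v_0,v_0)\qquad\text{for all }\phi\in H^1(G,\Alt(L)).
\end{equation}

Now let $H\subset G$ and $\psi\in H^1(H,\Alt(L))$, and apply (\ref{universal}) to $\phi=\cores(\psi)$. By the projection formula and the injectivity of corestriction on $\hat H^{-1}(H,\Q/\Z)$, Equation (\ref{wu}) holds over $H$ for $M=L$ and $v=v_0|_H$. It then holds for all $M$ and $v$ by naturality.
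\end{proof}

\begin{definition}
A finite graded group $G$ is \emph{admissible} if $w$ vanishes on every Klein subgroup and there is $a\in H^6(G,\Z^w)$ such that $\bar a|_K=d_K$ for every Klein subgroup $K$.
\end{definition}

Subgroups of admissible groups are admissible. Every finite unobstructed group is admissible. Indeed, the first condition follows from Lemma \ref{formal}(c) and Proposition \ref{kleinT}, and the second from Propositions \ref{forced} and \ref{kleinwu}.

\subsection{Admissible $2$-groups}

In this subsection $P$ is an admissible $2$-group. We use the letter $a$ both for the class in the definition and for its restrictions. If $P$ has more than one involution, then every involution lies in a Klein subgroup, and hence in $\ker(w)$.

\begin{lemma}\label{small}
The group $P$ contains neither $(\Z/2)^3$ nor $Q_8\times\Z/2$. Moreover, $w$ vanishes on every subgroup isomorphic to $\Z/2^m\times\Z/2^n$ with $m,n\geq2$.
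\end{lemma}

\begin{proof}
Suppose $E\cong(\Z/2)^3$ is a subgroup, so that $w|_E=0$. Let $\sigma_i$ be the elementary symmetric functions of the seven nonzero elements of $H^1(E,\F_2)$. On a Klein subgroup $K$, these seven elements restrict to $0$ once and to each of $x$, $y$, $x+y$ twice. Hence $\sigma_6|_K=d_K$. The sextic $\bar a-\sigma_6$ is therefore divisible by seven distinct linear forms, so it is zero. But $\sigma_1=0$, so $\Sq^1\sigma_6=\sigma_1\sigma_6+\sigma_7=\sigma_7\neq0$. This contradicts (\ref{bock}).

The ring $H^\ast(Q_8,\F_2)$ is generated by classes of degree $1$, which vanish on the center, and one class of degree $4$ \cite[Chapter IV]{AM}. So the image of restriction from $Q_8\times\Z/2$ to its center lies in $\F_2[x^4,y]$, which does not contain $d_K$.

For $m,n\geq2$, the mod $2$ cohomology of $\Z/2^m\times\Z/2^n$ is $\Lambda[\alpha,\gamma]\otimes\F_2[X,Y]$, with $X,Y$ in degree $2$ and $\Sq^1=0$. Write $\bar a=f(X,Y)+\alpha\gamma f'(X,Y)$. The classes $\alpha,\gamma$ vanish on the Klein subgroup, so $f\neq0$. Equation (\ref{bock}) gives $wf=0$, hence $w=0$.
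\end{proof}

\begin{lemma}\label{centralizer}
The centralizer of every Klein subgroup $K\subset P$ is abelian.
\end{lemma}

\begin{proof}
By Lemma \ref{small}, every involution centralizing $K$ lies in $K$. Suppose the centralizer contains a minimal nonabelian subgroup $R$. By R\'edei's classification \cite{Redei}, a minimal nonabelian $2$-group is $Q_8$, or contains $(\Z/2)^3$, or has the form
\begin{equation}\label{meta}
R=\langle r,s\ |\ r^{2^m}=s^{2^n}=1,\ srs^{-1}=r^{1+2^{m-1}}\rangle,\qquad m\geq2,\ n\geq1.
\end{equation}
If $R\cong Q_8$, then $RK\cong Q_8\times\Z/2$. So Lemma \ref{small} leaves only (\ref{meta}). The involutions $r^{2^{m-1}}$ and $s^{2^{n-1}}$ then form a basis of $K$, and we let $x,y$ be the dual basis. Since $s$ is not central, $n\geq2$. There are three cases.

\emph{Case 1: $w|_R=0$.} Let $\zeta$ be a primitive $2^m$th root of unity, and let $X\in H^2(\langle r\rangle,\Z)$ be the Chern class of $r\mapsto\zeta$. We use three integral classes on $R$. Let $Y$ be the Chern class of a faithful character of $R/\langle r\rangle$. Let $X_1$ be the Chern class of the character $r\mapsto\zeta^2$, $s\mapsto1$. Let $X_2$ be the second Chern class of the representation
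\begin{equation}
r\mapsto\begin{bmatrix}\zeta&0\\0&-\zeta\end{bmatrix},\qquad s\mapsto\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\end{equation}
On $\langle r\rangle$, the class $X_1$ restricts to $2X$, and $X_2$ restricts to an odd multiple of $X^2$.

Consider the Hochschild--Serre spectral sequence $E_2^{i,j}=H^i(\langle s\rangle,H^j(\langle r\rangle,\Z))$. It vanishes for odd $j$. The element $s$ multiplies $X^k$ by $(1+2^{m-1})^k$, so $E_2^{0,2k}$ is generated by $X^k$ for even $k$ and by $2X^k$ for odd $k$. By periodicity, $E_2^{2i,2k}=Y^iE_2^{0,2k}$. Hence monomials in $Y,X_1,X_2$ generate all terms of total degree $6$, and so they generate $H^6(R,\Z)$. The restrictions of $Y,X_1,X_2$ to $K$ are $y^2,0,x^4$ modulo $2$. Thus $d_K\in\F_2[x^4,y]$, which is false.

\emph{Case 2: $w|_R\neq0$ and $(m,n)\neq(2,2)$.} One of $r^{2^{m-2}}$ and $s^{2^{n-2}}$ is central in $R$, so these elements generate a subgroup $B\cong(\Z/4)^2$. It is normal because it contains $[R,R]$, and $w|_B=0$ by Lemma \ref{small}. The group $H^6(B,\Z)$ consists of the cubic forms over $\Z/4$ in classes $X,Y$ which restrict to $x^2,y^2$. So $a|_B\equiv X^2Y+XY^2$ modulo $2$.

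Choose $g\in R$ with $w(g)=1$. Conjugation by $g$ sends $a|_B$ to $-a|_B$. It fixes $K$, so it sends $X\mapsto X+2X'$ and $Y\mapsto Y+2Y'$ for some linear forms $X',Y'$. Therefore $X^2Y'+X'Y^2\equiv X^2Y+XY^2$ modulo $2$, which forces $X'\equiv X$ and $Y'\equiv Y$. Thus $g$ inverts every element of $B$. But $B$ contains an element of order $4$ which is central in $R$.

\emph{Case 3: $m=n=2$.} Let $\alpha,\gamma\in H^1(R,\F_2)$ be dual to $r,s$. The cyclic quotient $R/\langle r\rangle$ and the dihedral quotient $R/\langle s^2\rangle$ give the relations $\gamma^2=0$ and $\alpha^2=\alpha\gamma$. So all triple products of classes of degree $1$ vanish. Let $X$ and $Y$ be the second Stiefel--Whitney classes of the standard actions on $\mathbb{R}^2$ of the dihedral and the cyclic quotient, respectively. Then $\Sq^1X=\gamma X$ and $\Sq^1Y=0$. On $K$, the classes $\alpha,\gamma,X,Y$ restrict to $0,0,x^2,y^2$.

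These four classes generate the $E_2$ page of the mod $2$ Hochschild--Serre spectral sequence for $\langle r\rangle$. It therefore collapses, and $H^\ast(R,\F_2)$ is free over $\F_2[X,Y]$ with basis $1,\alpha,\gamma,\alpha\gamma$. Hence $\bar a=X^2Y+XY^2+\alpha\gamma f(X,Y)$ for some $f$, and
\begin{equation}
\Sq^1\bar a+w\bar a=wX^2Y+(w+\gamma)XY^2\neq0.
\end{equation}
This contradicts (\ref{bock}).
\end{proof}

\begin{lemma}\label{noncentral}
If $K\subset P$ is a Klein subgroup which is normal but not central, then $w$ vanishes on its centralizer $C$.
\end{lemma}

\begin{proof}
Suppose not. We have $[P:C]=2$. By Lemmas \ref{small} and \ref{centralizer}, $C=\langle c\rangle\times\langle u\rangle$, where $u$ has order $2$, $c$ has order $2^k\geq4$, and $w(c)=1$. Let $z:=c^{2^{k-1}}$ and $s\in P\setminus C$. Then $z$ is central and $sus^{-1}=uz$. The center $Z(P)\subset C$ has no involution other than $z$, so it is cyclic. It contains $s^2$.

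For some odd $j$ we have $scs^{-1}=c^j$ or $scs^{-1}=c^ju$. In the first situation $j^2\equiv1$ modulo $2^k$, and replacing $c$ by $cu$ changes $j$ by $2^{k-1}$. So we may assume that $scs^{-1}$ is one of
\begin{equation}\label{three}
c,\qquad c^{-1},\qquad c^ju.
\end{equation}
Correspondingly, $c$, $c^{2^{k-2}}u$ or $c^{1+j}u$ is a central element outside $\langle z\rangle$. Thus $|Z(P)|\geq4$.

Pull $\bar a$ back along the multiplication map $\langle z\rangle\times P\to P$, and write the result as $\sum_it^i\otimes a_i$. The map factors through $Z(P)\times P$, so only even $i$ occur. Equation (\ref{bock}) then gives $\Sq^1a_4=wa_4$, so $a_4\in H^2(P,\F_2)$ lifts to $H^2(P,(\Z/4)^w)$. If $\tau\neq z$ is an involution, then $a_4$ is nonzero on $\langle\tau\rangle$, because $d_{\langle z,\tau\rangle}$ contains the monomial $x^4y^2$. We obtain an extension
\begin{equation}
1\to N\to\tilde P\to P\to1,\qquad N\cong\Z/4,
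\end{equation}
in which $g\in P$ inverts $N$ if and only if $w(g)=1$, and the square of any lift $\tilde\tau$ of an involution $\tau\neq z$ generates $N$. Suppose $c$ commutes with such a $\tau$. Since a lift $\tilde c$ inverts $\tilde\tau^2$, we see that
\begin{equation}\label{commutator}
\text{the commutator of $\tilde c$ and $\tilde\tau$ generates $N$.}
\end{equation}
Note that $N/N^2$ is central in $\tilde P/N^2$. We now exclude the three possibilities in (\ref{three}).

Suppose $c$ is central, so that $Z(P)=\langle c\rangle$. As $w(s^2)=0$, we have $s^2\in\langle c^2\rangle$, and after multiplying $s$ by a power of $c$ we may assume $s^2=1$. Then $u$, $s$ and $suc^{2^{k-2}}$ are involutions different from $z$. Commutation with $\tilde c$ defines a homomorphism $P\to N/N^2\cong\Z/2$ which is trivial on $c$. By (\ref{commutator}) it is nontrivial on all three of these involutions, which is impossible.

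Suppose $scs^{-1}=c^{-1}$. Then $\tilde s^2$ commutes with $\tilde c$ modulo $N^2$. By (\ref{commutator}) we have $s^2\notin\langle c\rangle u$, so $s^2\in\langle c\rangle\cap Z(P)=\langle z\rangle$. As $(su)^2=s^2z$, we may assume $s^2=1$. Now $s$ and $sc$ are both involutions, so both lie in $\ker(w)$. This contradicts $w(c)=1$.

Suppose $scs^{-1}=c^ju$. Conjugating twice gives $c^{1-j^2}=z$. The element $c^{1+j}u$ is not a square in $C$, so it generates $Z(P)$. As $(c^is)^2=(c^{1+j}u)^is^2$, we may assume $s^2=1$, and then $w(s)=0$. Choose lifts with $\tilde s\tilde c\tilde s^{-1}=\tilde c^j\tilde u$, and put $n:=\tilde u^2$, a generator of $N$. By (\ref{commutator}), $\tilde c\tilde u\tilde c^{-1}=\tilde un^e$ with $e$ odd. In particular $\tilde c^2$ commutes with $\tilde u$, and so does $\tilde z:=\tilde c^{1-j^2}$. Write $\tilde s\tilde u\tilde s^{-1}=\tilde u\tilde zn^f$. Conjugating the relation $\tilde c\tilde u\tilde c^{-1}=\tilde un^e$ by $\tilde s$ gives $\tilde u\tilde zn^{e-f}=\tilde u\tilde zn^{e+f}$, so $f$ is even. Modulo $N^2$ we also have $(\tilde c^j\tilde u)^2=\tilde c^{2j}n^{1+e}\equiv\tilde c^{2j}$. Therefore
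\begin{equation}
\tilde s^2\tilde c\tilde s^{-2}=(\tilde c^j\tilde u)^j\,\tilde u\tilde zn^f\equiv\tilde c^{j^2}\tilde u^2\tilde z=\tilde cn\pmod{N^2}.
\end{equation}
This is impossible, since $\tilde s^2\in N$ is central modulo $N^2$.
\end{proof}

\subsection{Vanishing on $5$-manifolds}

The next argument is in the spirit of the anomaly inflow reasoning of \cite{BCH}. In it $G$ may be infinite.

\begin{proposition}\label{five}
Suppose $G$ acts freely, properly discontinuously and cocompactly on a $2$-connected PL $5$-manifold $\tilde X$, possibly with boundary. Suppose that $g$ reverses orientation if and only if $w(g)=1$. Then $G$ is unobstructed.
\end{proposition}

\begin{proof}
Let $(A,q)$ be given. Using a functorial model of $K(A,2)$, form the bundle $E:=EG\times_GK(A,2)$ over $BG$, and regard $BG\subset E$ as the zero section. Let $\iota\in H^2(E,BG;A)$ be the fundamental class, with local coefficients.

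The group $H^\ast(E,BG;\T)$ is the cohomology of the total complex of $C^\bullet(G,C^\bullet(A))$. The inclusion $A^\vee\subset C^2(A)$ induces the edge homomorphism $H^3(G,A^\vee)\to H^5(E,BG;\T)$ of the relative Serre spectral sequence, which is cup product with $\iota$. By (\ref{zigzag}), $\delta\eta$ is the total coboundary of a signed sum of $\Omega$, $J$ and $\eta$. Hence
\begin{equation}\label{cupzero}
o(A,q)\cup\iota=0\qquad\text{in }H^5(E,BG;\T).
\end{equation}

Let $X:=\tilde X/G$, and let $p:X\to BG$ classify the covering. The bundle $E$ represents cohomology with local coefficients \cite{Gitler}: every $b\in H^2(X,\partial X;A)$ is the pullback of $\iota$ along a map $(X,\partial X)\to(E,BG)$ lifting $p$. So (\ref{cupzero}) gives $p^\ast o(A,q)\cup b=0$ for all $b$. The manifold $X$ is compact with orientation character $w$. By Poincar\'e--Lefschetz duality, the pairing
\begin{equation}
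H^3(X;A^\vee)\times H^2(X,\partial X;A)\longrightarrow H^5(X,\partial X;\T)\cong\Q/\Z
\end{equation}
is perfect. Thus $p^\ast o(A,q)=0$. Since $\tilde X$ is $2$-connected, $BG$ can be built from $X$ by attaching cells of dimension at least $4$. Therefore $p^\ast$ is injective in degree $3$, and $o(A,q)=0$.
\end{proof}

\section{Unobstructed finite groups}\label{class}

\begin{theorem}\label{main}
Let $(G,w)$ be a finite graded group with Sylow $2$-subgroup $P$. The following are equivalent.
\begin{itemize}
\item[\textnormal{(a)}] $G$ is unobstructed. That is, for every pointed modular tensor category $\mathcal{C}(A,q)$, every action of $G$ on $A$ with $q(gm)=(-1)^{w(g)}q(m)$ lifts to an action on $\mathcal{C}(A,q)$ by braided autoequivalences, antilinear when $w(g)=1$.
\item[\textnormal{(b)}] $G$ is admissible.
\item[\textnormal{(c)}] $(P,w)$ appears in Figure \ref{fig:list}.
\item[\textnormal{(d)}] $P$ has a real representation $W$ of dimension $6$ with determinant $(-1)^w$ such that $\dim W^g\leq2$ for all $g\neq1$.
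\end{itemize}
In particular, when $w=0$, the group $G$ is unobstructed if and only if $P$ embeds in $U(2)$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). This was deduced after Proposition \ref{forced}.

(b)$\Rightarrow$(c). The group $P$ is admissible, and it does not contain $(\Z/2)^3$ by Lemma \ref{small}. Suppose first that $P$ has no normal Klein subgroup. Then all of its abelian normal subgroups are cyclic, so $P$ is cyclic, generalized quaternion, dihedral or semidihedral \cite[Theorem 5.4.10]{Gor}. Each of these groups embeds in $U(2)$, which settles the case $w=0$. If $w\neq0$, the first two types give row 2. For the other two, $P_0$ contains every involution. This excludes dihedral groups, and it gives row 3 for semidihedral groups.

Now let $K$ be a normal Klein subgroup. Its centralizer $C$ has index at most $2$, and $C$ is abelian of rank $2$ by Lemmas \ref{small} and \ref{centralizer}. If $C=P$, we are in row 1 when $w=0$, and in row 4 otherwise by Lemma \ref{small}. If $C\neq P$, then $Z(P)\subset C$ contains a single involution $z$, so $Z(P)$ is cyclic. Induce to $P$ a character of $C$ which is nontrivial on $z$. The result is a representation of dimension $2$ in which $z$ acts as $-1$, so it is faithful. Thus we are in row 1 when $w=0$. Otherwise $P_0=C$ by Lemma \ref{noncentral}, and we are in row 5.

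(c)$\Rightarrow$(d). It suffices to check the bound on $\dim W^g$ for involutions. We take $W=V\oplus W'$, where $V$ is a faithful complex representation of dimension $2$ and $W'$ is a real representation of dimension $2$ with determinant $(-1)^w$. The bound holds provided that every involution acts as $-1$ on $V$ or on $W'$.

In row 1, let $V$ be the given representation and $W':=\det V$. In row 2, choose $V$ so that the unique involution acts as $-1$, and let $W':=1\oplus(-1)^w$. In row 3, let $V$ be faithful and irreducible, and let $W'$ be the sum of the two nontrivial real characters other than $(-1)^w$. Both characters equal $-1$ on the noncentral involutions.

In row 4, write $P=\langle c\rangle\times\langle u\rangle$ with $u$ of order $2$. Let $\chi$ and $\psi$ be characters with kernels $\langle u\rangle$ and $\langle c\rangle$. Take $V:=\chi\oplus\chi\psi$ and $W':=\psi\oplus(-1)^w\psi$.

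In row 5, we have $Z(P)\subset P_0$, and the involutions are $z,u,uz$ with only $z$ central. Let $V$ be induced from a character of $P_0$ which is nontrivial on $z$. Choose a character $\psi$ of $P_0/Z(P)$ with $\psi(u)=-1$, and choose $s\notin P_0$. Let $P_0$ act on $W':=\mathbb{C}$ through $\psi$, and let $s$ act by complex conjugation. This defines a representation because $s^2$ and $g\,sgs^{-1}$ are central for all $g\in P_0$.

(d)$\Rightarrow$(a). The points of the unit sphere $S^5\subset W$ with nontrivial stabilizer form a finite union $\Sigma$ of great circles and pairs of points. Triangulate the pair $(S^5,\Sigma)$ equivariantly, and let $\tilde X$ be the complement of an invariant open regular neighborhood of $\Sigma$. As $\Sigma$ has codimension at least $4$, the compact manifold $\tilde X$ is $2$-connected by general position. So $P$ is unobstructed by Proposition \ref{five}, and $G$ is unobstructed by Lemma \ref{formal}(b).
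\end{proof}

\begin{example}
With $w=0$, all finite subgroups of $SU(3)$ are unobstructed, as are all groups with dihedral or semidihedral Sylow $2$-subgroups. The criterion is finer than a bound on the $2$-rank: $Q_8\times\Z/2$ and $\Z/4\rtimes\Z/4$ have $2$-rank two, and they are obstructed for every grading. The grading also matters. The group $\Z/4\times\Z/4$ is unobstructed only for $w=0$, whereas $\Z/4\times\Z/2$ is unobstructed for exactly one of its three nontrivial gradings.
\end{example}

\section{Wallpaper groups}\label{wall}

A group of isometries of the plane is naturally graded by orientation, and reflections are customarily treated in the same way as time reversal \cite{BC}.

\begin{proposition}
A wallpaper group, graded by orientation, is obstructed if and only if it contains two reflections with perpendicular axes. This is the case exactly for pmm, cmm, p4m, p4g and p6m.
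\end{proposition}

\begin{proof}
Two such reflections generate a Klein subgroup with $w\neq0$ which injects into the finite point group. So these five groups are obstructed by Proposition \ref{kleinT} and Lemma \ref{formal}(c).

Let $G$ be one of the other twelve groups, and let $H\subset G$ be the preimage of a Sylow $2$-subgroup $S$ of the point group. We claim that there is a character $S\to U(1)$ which is injective on the stabilizer in $H$ of every point of the plane. Stabilizers inject into $S$, so the claim is clear when $S$ is cyclic. In the remaining cases, pmg and pgg, $S$ is a Klein group. Every nontrivial stabilizer is then generated by a half-turn or, for pmg, by a reflection, and all reflection axes are parallel. Some character of $S$ equals $-1$ on these one or two elements, which proves the claim.

Let $H$ act on $S^3\subset\mathbb{C}^2$ through this character. The diagonal action on $\mathbb{R}^2\times S^3$ satisfies the hypotheses of Proposition \ref{five}. Hence $H$ is unobstructed, and so is $G$ by Lemma \ref{formal}(b).
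\end{proof}

By Lemma \ref{formal}(a), an unobstructed group also acts on the slightly degenerate pointed categories which describe fermionic abelian anyons. In that setting one usually prescribes the restriction of the action to $\mathrm{sVec}$ as well, and the results above do not address this additional condition.

\begin{question}
For which finite graded groups $G$, equipped with an action on $\mathrm{sVec}$, does every action on the simple objects of a slightly degenerate pointed braided fusion category, leaving its quadratic form invariant, lift to an action extending the given one?
\end{question}

\end{document}
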